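\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathbb{R}^n_+}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The Hopf lemma for the vectorial $p$-Laplacian]{The Hopf boundary lemma for the vectorial $p$-Laplacian}
\author{Claude}
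\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hopf's boundary point lemma for the system
$$-\operatorname{\bf div}(|D\bu|^{p-2}D\bu)=\bff\quad\text{in }\Omega.$$
We prove it, for every $p>1$, when $\bff$ is continuous and has a positive component at the boundary point, and also for nonnegative solutions when $|\bff|\le C|\bu|^{p-1}$. For every $p\neq2$ we show that positivity of all the components of $\bu$ and $\bff$ is not enough. The main step is a Liouville theorem in the half-space.
\end{abstract}

\maketitle

\section{Introduction}

Let $n,N\ge2$ and $1<p<\infty$. This paper concerns the boundary behaviour of weak solutions $\bu=(u^1,\dots,u^N):\Omega\to\R^N$ of the $p$-Laplace system
\begin{equation}\label{sys}
-\boldsymbol\Delta_p\bu:=-\operatorname{\bf div}(|D\bu|^{p-2}D\bu)=\bff\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$ is open and connected and $|D\bu|$ is the Euclidean norm of the Jacobian matrix.

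For a single equation, a positive solution with $f\ge0$ that vanishes at a smooth boundary point has negative derivative there in the direction of the outer normal $\nu$. This is Hopf's lemma \cite{Hopf}, extended to the $p$-Laplacian in \cite{Vaz}. It keeps the critical set $Z_{\bu}=\{D\bu=0\}$, where the operator degenerates, away from the boundary. Its proof compares the solution with a barrier. For \eqref{sys} there is no comparison principle, because the coefficient $|D\bu|^{p-2}$ in each equation depends on all the components. The lack of a vectorial Hopf lemma is pointed out in \cite{SSV}, and in \cite{MMSV} the property $Z_{\bu}\subset\subset\Omega$ is taken as a hypothesis in the results that reach the boundary.

We prove the lemma in two basic situations, and we show that its scalar formulation is false for systems. Nonnegativity of a vector field will be understood in the following rotation invariant sense:
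\begin{equation}\label{cone}\tag{C}
|\bu|\le\kappa\,\langle\bu,\be\rangle\quad\text{for some constant $\kappa\ge1$ and some unit vector }\be\in\R^N.
\end{equation}
If all the components of $\bu$ are nonnegative, then \eqref{cone} holds with $\kappa=\sqrt N$ and $\be=N^{-1/2}(1,\dots,1)$.

\begin{theorem}\label{hopf}
Let $\Omega$ be a bounded domain of class $C^1$, let $x_0\in\partial\Omega$ and $\bff\in L^\infty(\Omega)$. Let $\bu\in C^{1,\alpha}(\overline\Omega)$, with $\alpha\in(0,1)$, be a weak solution of \eqref{sys} that vanishes on $\partial\Omega$ near $x_0$.
\begin{itemize}
\item[(i)] Assume that $\bff$ is continuous at $x_0$ and that, for one index $\ell$,
$$u^\ell\ge0\ \text{ in }\Omega,\qquad f^\ell(x_0)>0.$$
Then $\partial_\nu u^\ell(x_0)<0$.
\item[(ii)] Assume that $\bu\not\equiv0$ satisfies \eqref{cone} and that, for some $\Lambda\ge0$,
\begin{equation}\label{growth}
|\bff|\le\Lambda\,(|\bu|+|D\bu|)^{p-1}.
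\end{equation}
Then $\langle\partial_\nu\bu(x_0),\be\rangle<0$.
\end{itemize}
\end{theorem}

\begin{remark}
In {\rm(i)} the other components of $\bu$ and $\bff$ may change sign. In both cases $|D\bu|^{p-2}$ turns out to be positive and H\"older continuous near $x_0$. So, if $\partial\Omega\in C^{1,\alpha}$, the linear theory \cite{AN} gives $\partial_\nu u^j(x_0)<0$ for every $j$ such that $u^j>0$ and $f^j\ge0$ in $\Omega$.
\end{remark}

For the Dirichlet problem the regularity of $\bu$ is automatic, and we obtain the following consequence.

\begin{corollary}\label{dirichlet}
Let $\Omega$ be a bounded domain of class $C^{1,\alpha}$ and let $\bu\in W^{1,p}_0(\Omega)$ solve \eqref{sys} with $\bff\in C(\overline\Omega)$. If, for some $\ell$, we have $f^\ell\ge0$ in $\Omega$ and $f^\ell>0$ on $\partial\Omega$, then
$$\partial_\nu u^\ell<0\ \text{ on }\partial\Omega\qquad\text{and}\qquad Z_{\bu}\subset\subset\Omega.$$
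\end{corollary}

In the scalar case neither the continuity of $\bff$ nor an upper bound like \eqref{growth} plays any role. For systems the situation is different. Let $\Hs=\{x_n>0\}$.

\begin{theorem}[Counterexamples]\label{counter}
Let $p\ne2$, $n\ge2$, $m\ge0$, and set $r=(x_1^2+x_n^2)^{1/2}$. There exist $N$, positive constants $\alpha,c,C$ and a solution $\bu\in C^{1,\alpha}_{loc}(\overline{\Hs};\R^N)$ of \eqref{sys} in $\Hs$, vanishing on $\partial\Hs$, such that
$$u^\ell>0\quad\text{and}\quad c\,r^m\le f^\ell\le C\,r^m\quad\text{in }\Hs,\qquad\ell=1,\dots,N,$$
and nevertheless $D\bu(0)=0$. Moreover $\bff\in C^k(\overline{\Hs})$ for every integer $0\le k<m$.
\end{theorem}

\begin{remark}
The case $m=0$ shows that continuity cannot be dropped from Theorem \ref{hopf}{\rm(i)}. The case $m>0$ shows that $f^\ell(x_0)>0$ cannot be weakened to $f^\ell>0$ in $\Omega$. Both show that \eqref{growth} cannot be replaced by a sign condition. Our construction uses a large number of components, and we do not determine the least possible $N$.

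A Hopf lemma for \eqref{sys} under the sole assumption $f^\ell\ge0$ for all $\ell$ was stated in \cite[Theorem 2.1]{LMS}. The barrier argument given there applies the monotonicity of $P\mapsto|P|^{p-2}P$ to a single row of the matrix $P$. By Theorem \ref{counter}, the statement does not hold in that generality.
\end{remark}

We deduce Theorem \ref{hopf}, by a blow-up argument, from the next classification result. It requires no growth condition and no restriction on $\kappa$.

\begin{theorem}[Half-space]\label{liouville}
Let $\bu$ be a weak solution of $\boldsymbol\Delta_p\bu=0$ in $\Hs$ that belongs to $W^{1,p}(B_R\cap\Hs)$ for all $R>0$ and has zero trace on $\partial\Hs$. If $\bu$ satisfies \eqref{cone}, then $\bu(x)=x_n\bb$ for some $\bb\in\R^N$.
\end{theorem}

The ratio $|\bu|^2/\langle\bu,\be\rangle^2$ is a bounded subsolution of a linear equation, so one would like to use the strong maximum principle. That equation degenerates on $Z_{\bu}$, whose size is unknown. Our main point is that the supremum of the ratio is approached at points that are uniformly noncritical. We prove this with a Poincar\'e inequality with weight $|D\bu|^p$, which comes from a second order estimate.

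Let us place these results and methods in the literature. For the scalar Hopf lemma see also \cite{PS,MS}, and for uniformly elliptic systems with invariant convex sets see \cite{Wang}. The scalar case of Theorem \ref{liouville} is in \cite{KSZ}. The $C^{1,\alpha}$ theory of \eqref{sys} is developed in \cite{Uhl,Tol,AF,DKS,KM} and, up to the boundary, in \cite{CD,BCDS}. The idea of deriving weighted Poincar\'e inequalities from second order estimates is due to Damascelli and Sciunzi \cite{DS}, and was carried over to systems in \cite{MMSV}. Those inequalities need a positive source, which is absent in Theorem \ref{liouville}. We also use several classical devices: convex functions of the solution of a diagonal system \cite{HW}, Agmon's exponential weights \cite{Ag}, the energy method for dead cores \cite{ADS}, applied in the spirit of \cite{Caf}, and P\'olya peaks. In the counterexamples we prescribe $|D\bu|$ by adding components, as is done for isometric embeddings \cite{Nash}.

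Section \ref{prel} collects the basic estimates. Theorem \ref{liouville} is proved in Section \ref{half}, Theorem \ref{hopf} and Corollary \ref{dirichlet} in Section \ref{normal}, and Theorem \ref{counter} in Section \ref{examples}.

\section{Notation and preliminary results}\label{prel}

\subsection*{Notation}
Boldface letters denote elements of $\R^N$ and maps into $\R^N$. The first coordinate vector of $\R^N$ is $\be^1$, and the last one of $\R^n$ is $e_n$. We write $x=(x',x_n)$, $B_r^+=B_r\cap\Hs$, $t^+=\max\{t,0\}$ and $p'=p/(p-1)$. The value of the constant $C$ may change at each occurrence. Given $\bu$, we set
$$v=u^1,\qquad\rho=|D\bu|,\qquad w=\rho^{p-2},$$
with $w=0$ where $\rho=0$. A map $\bu\in W^{1,p}_{loc}(\Omega)$ is a weak solution of \eqref{sys} if
$$\int_\Omega w\,D\bu:D\boldsymbol\varphi\,dx=\int_\Omega\langle\bff,\boldsymbol\varphi\rangle\,dx$$
for all $\boldsymbol\varphi\in W^{1,p}(\Omega)$ with compact support. The system is invariant under rotations of $\R^N$. Hence we always take $\be=\be^1$ in \eqref{cone}, which then reads $|\bu|\le\kappa v$.

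We use the following known estimates, see \cite{Uhl,Tol,AF,DKS,KM}.

\begin{lemma}\label{reg}
Let $\bu$ be a weak solution of \eqref{sys} in $B_{2r}$, with $\bff$ bounded. Then $\bu\in C^1(B_{2r})$ and
\begin{equation}\label{lip}
\sup_{B_r}\rho\le\frac Cr\Big(\fint_{B_{2r}}|\bu|^p\Big)^{1/p}+C\big(r\|\bff\|_\infty\big)^{\frac1{p-1}}.
\end{equation}
If $\bff=0$, then $\bu$ is smooth in $\{\rho>0\}$ and, for every $s>0$,
\begin{equation}\label{c1a}
\sup_{B_r}|\bu|+r\sup_{B_r}\rho+r^{1+\alpha_0}[D\bu]_{C^{0,\alpha_0}(B_r)}\le C_s\Big(\fint_{B_{2r}}|\bu|^s\Big)^{1/s}.
\end{equation}
Here $\alpha_0>0$ and $C$ depend on $n,N,p$, and $C_s$ depends also on $s$.
\end{lemma}

Estimate \eqref{c1a} is usually stated for $s=p$. Smaller exponents follow by the standard interpolation argument for local sup bounds.

Let now $\bu$ be a $C^1$ solution with $|\bu|\le\kappa v$ and $v>0$. We set
$$\bxi=\frac{\bu}{v},\qquad g=|\bxi|^2\le\kappa^2.$$
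Then
\begin{equation}\label{gradg}
v|D\bxi|+v|\nabla g|\le C(\kappa)\,\rho.
\end{equation}
Testing \eqref{sys} with $(2\bxi-g\be^1)\varphi$, where $\varphi$ is a scalar test function, we find that
\begin{equation}\label{chain}
\dv\big(w\nabla(vg)\big)=2wv|D\bxi|^2-\langle2\bxi-g\be^1,\bff\rangle
\end{equation}
in the weak sense. If $\bff=0$, then also $\dv(w\nabla v)=0$. Since $v^2\nabla g=v\nabla(vg)-vg\nabla v$, in this case we get
\begin{equation}\label{sub}
\dv(wv^2\nabla g)=2wv^2|D\bxi|^2\ge0.
\end{equation}

\begin{lemma}\label{harnack}
Let $r\le1$ and let $\bu\in C^1(B_{4r})$ be a weak solution of \eqref{sys} satisfying \eqref{cone} and \eqref{growth}. There are $s_0,C>0$, depending on $n,N,p,\kappa,\Lambda$, such that
$$\Big(\fint_{B_r}v^{s_0}\Big)^{1/s_0}\le C\inf_{B_r}v.$$
\end{lemma}

\begin{proof}
The assumptions are preserved if we add $\tau\be^1$ to $\bu$, with $\tau>0$. So we may suppose $v>0$. Let $\phi=(2\kappa^2-g)v$, so that $\kappa^2v\le\phi\le2\kappa^2v$ and $|\nabla\phi|\le C\rho$. From $\bu=\phi\,\bxi/(2\kappa^2-|\bxi|^2)$ we get
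$$\rho^2\le C\big(|\nabla\phi|^2+v^2|D\bxi|^2\big).$$
By \eqref{chain} and \eqref{growth},
$$-\dv(w\nabla\phi)\ge2wv|D\bxi|^2-C(\phi+\rho)^{p-1}.$$
We test this inequality with $\phi^{1-p-t}\eta^p$, where $t\ge0$ and $0\le\eta\in C_c^\infty(B_{4r})$, and obtain
$$\int\rho^p\phi^{-p-t}\eta^p\le C\int\big(\rho^{p-1}\eta^{p-1}|\nabla\eta|+(\phi+\rho)^{p-1}\eta^p\big)\phi^{1-p-t}.$$
Young's inequality gives
$$\int|\nabla\phi|^p\phi^{-p-t}\eta^p\le C\int\phi^{-t}\big(|\nabla\eta|^p+\eta^p\big),$$
with $C$ independent of $t$. These are the inequalities on which Moser's method rests, see \cite{Tru}. The case $t=0$ and the John--Nirenberg lemma give $\fint_{B_{2r}}\phi^{s_0}\fint_{B_{2r}}\phi^{-s_0}\le C$ for some $s_0>0$. Iterating the cases $t\ge s_0$ with the Sobolev inequality gives $\sup_{B_r}\phi^{-s_0}\le C\fint_{B_{2r}}\phi^{-s_0}$. The claim follows.
\end{proof}

\subsection*{Setting in the half-space}
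Fix $\kappa\ge1$. Let $\F$ be the class of maps $\bu\not\equiv0$ that satisfy the assumptions of Theorem \ref{liouville} with $|\bu|\le\kappa v$. Until the end of Section \ref{half}, constants depend only on $n,N,p,\kappa$.

The odd extension of $\bu\in\F$ solves $\boldsymbol\Delta_p\bu=0$ in $\R^n$. Thus $\bu\in C^1(\overline{\Hs})$, and $v>0$ in $\Hs$ by Lemma \ref{harnack}. Let $\F_1=\{\bu\in\F:v(e_n)=1\}$. If $\bu\in\F$, $y\in\partial\Hs$ and $r>0$, then
$$\bu_{y,r}(x):=\frac{\bu(y+rx)}{v(y+re_n)}$$
belongs to $\F_1$. For $\delta>0$ we define the set of almost critical points
$$Z_\delta=\{x\in\Hs:\ x_n\rho(x)\le\delta\,v(x)\}.$$

\begin{lemma}\label{basic}
The class $\F_1$ is compact in $C^1_{loc}(\overline{\Hs})$. There are $\gamma,C_0\ge1$ and $\sigma\in(0,1)$ such that every $\bu\in\F_1$ satisfies
\begin{equation}\label{poly}
\rho(x)\le C_0(1+|x|)^\gamma,\qquad\Big(\frac{x_n}{1+|x|^2}\Big)^\gamma\le v(x)\le C_0\,x_n(1+|x|)^\gamma,
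\end{equation}
and every $\bu\in\F$ satisfies, for $x,y\in\Hs$,
\begin{equation}\label{quot}
\rho(x)\le\gamma\,\frac{v(x)}{x_n},\qquad\frac{v(x)}{x_n}\le C_0\Big(2+\frac{|x-y|}{y_n}\Big)^\gamma\,\frac{v(y)}{y_n}.
\end{equation}
Moreover, if $\delta\log(1/\sigma)<1$, then no segment $\{(x',t):\sigma x_n\le t\le x_n\}$ is contained in $Z_\delta$.
\end{lemma}

\begin{proof}
For $\bff=0$, Lemma \ref{harnack} holds for every radius by scaling. Combining it with \eqref{c1a} in $B_{x_n/4}(x)$, we get the first inequality in \eqref{quot}. It says that $\log v$ is $\gamma$-Lipschitz for the hyperbolic distance $d_H$ of $\Hs$. Since $2\cosh d_H(x,e_n)=(1+|x|^2)/x_n$, for $\bu\in\F_1$ we obtain
$$\Big(\frac{x_n}{1+|x|^2}\Big)^\gamma\le v(x)\le\Big(\frac{1+|x|^2}{x_n}\Big)^\gamma.$$
Take $s=1/(2\gamma)$. The odd extension then satisfies $(\fint_{B_{2R}}|\bu|^s)^{1/s}\le CR^\gamma$ for $R\ge1$. Now \eqref{c1a} gives the compactness and the bound for $\rho$ in \eqref{poly}. The upper bound for $v$ follows by integration in $x_n$. Applied to $\bu_{(y',0),y_n}$, it gives the second inequality in \eqref{quot}.

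In particular $v(x',t)\le3^\gamma C_0\,v(x)\,t/x_n$ for $0<t\le x_n$. Choose $\sigma$ with $\log(3^\gamma C_0\sigma)=-1$. Then $\log v$ increases by at least $1$ along each segment in the statement. If the segment were contained in $Z_\delta$, the increase would be at most $\delta\log(1/\sigma)$.
\end{proof}

We will use the cut-off functions $\chi_j=\min\{1,(j-d_H(\cdot,e_n))^+\}$. They have compact support in $\Hs$, they satisfy $x_n|\nabla\chi_j|\le1$, and on each compact subset of $\Hs$ they equal $1$ for large $j$.

\section{Classification in the half-space}\label{half}

In this section integrals are taken over $\Hs$ unless otherwise indicated. Our main tool is the following weighted Poincar\'e inequality.

\begin{theorem}\label{poincare}
There are $\delta_0,C_1>0$ with the following property. Let $\bu\in\F$, and let $\phi$ be a locally Lipschitz function on $\Hs$ that vanishes outside $Z_{\delta_0}$ and satisfies $\int\rho^p\phi^2<\infty$. Then
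$$\int\rho^p\phi^2\le C_1\int\rho^p\,x_n^2\,|\nabla\phi|^2.$$
\end{theorem}

\begin{proof}
Replacing $\phi$ with $\chi_j\phi$ and letting $j\to\infty$, we may assume that $\phi$ has compact support.

\emph{Step 1.} We show that every Lipschitz function $\varphi$ with compact support in $\Hs$ satisfies
\begin{equation}\label{hardy}
\int\rho^p\,\frac{\varphi^2}{x_n^2}\le C_2\int\rho^p|\nabla\varphi|^2.
\end{equation}
We start from the usual second order identity, see \cite{Uhl} or \cite[Section 3]{SSV}. In $\{\rho>0\}$ we differentiate the system in $x_i$, test with $\psi\,\partial_i\bu$ and sum over $i$. For $\psi$ Lipschitz with compact support in $\{\rho>0\}$, this gives
$$\int w\big(|D^2\bu|^2+(p-2)|\nabla\rho|^2\big)\psi+\int w\rho\,\langle B\nabla\rho,\nabla\psi\rangle=0,$$
where $B=I+(p-2)\rho^{-2}(D\bu)^TD\bu$. The eigenvalues of $B$ lie between $\min\{1,p-1\}$ and $\max\{1,p-1\}$, and $|\nabla\rho|\le|D^2\bu|$. Take $\psi=G(\rho)\varphi^2$, where $0\le G\le1$ is smooth, nondecreasing and zero near $0$. The term containing $G'$ is nonnegative. Using the Cauchy--Schwarz inequality and letting $G\uparrow1$ on $(0,\infty)$, we get
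$$\int_{\{\rho>0\}}|\nabla\rho^{p/2}|^2\varphi^2\le C\int\rho^p|\nabla\varphi|^2.$$
Now \eqref{hardy} follows from Hardy's inequality $\int h^2/x_n^2\le4\int|\nabla h|^2$, applied to $h=(\rho^{p/2}-\varepsilon)^+\varphi$, as $\varepsilon\to0$.

\emph{Step 2.} We construct a function that is comparable with $x_n$ and has small gradient on $Z_{\delta_0}$. Fix $\theta>0$ with $16C_2\theta^2=1$, and set
$$H(x)=\sup_{y\in\Hs}H_y(x),\qquad H_y(x)=\Big(y_n\min\Big\{1,\frac{v(x)}{v(y)}\Big\}-\theta|x-y|\Big)^+.$$
Clearly $H(x)\ge H_x(x)=x_n$. If $H_y(x)>0$, then $|x-y|<y_n/\theta$, so \eqref{quot} gives $y_nv(x)/v(y)\le C_3x_n$. Hence
$$H_y\le C_3x_n,\qquad|\nabla H_y|\le\theta+C_3\,\frac{x_n\rho}{v}\quad\text{a.e. in }\Hs.$$
The right-hand sides are continuous and independent of $y$. Therefore $H$ is locally Lipschitz and obeys the same bounds. With $\delta_0=\theta/C_3$ we have $|\nabla H|\le2\theta$ a.e. in $Z_{\delta_0}$.

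\emph{Step 3.} By \eqref{hardy} with $\varphi=H\phi$,
$$\int\rho^p\phi^2\le2C_2C_3^2\int\rho^px_n^2|\nabla\phi|^2+8C_2\theta^2\int\rho^p\phi^2.$$
Since $8C_2\theta^2=1/2$, the last term can be absorbed.
\end{proof}

We can now show that the almost critical points do not affect the supremum of $g$.

\begin{lemma}\label{supremum}
There is $\delta>0$ such that, for every $\bu\in\F$,
$$\sup_{\Hs}g=\sup_{\Hs\setminus Z_\delta}g.$$
\end{lemma}

\begin{proof}
Let $\beta=(n+p)/2$. Fix $\delta\in(0,\delta_0]$ with
$$\delta\log(1/\sigma)<1,\qquad30\,C_1\beta^2\delta^2\le1.$$
The set $\Hs\setminus Z_\delta$ is not empty by Lemma \ref{basic}. Let $k$ be the supremum of $g$ on it, and let $\zeta=(g-k)^+$. This function is bounded and vanishes outside $Z_\delta$. We have to prove that $\zeta\equiv0$, and we may assume $\bu\in\F_1$.

Choose $q\ge1$ such that $m:=(2q+p)/(p+1)\ge2\beta\gamma$, and define $s$ by $2s=(p+2\beta)\gamma+n+1$. For $\tau\in(0,1)$ set
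$$\psi=(v+\tau)^{-\beta}(1+|x|)^{-s},\qquad\lambda=\frac{x_n}{1+|x|}\le1,\qquad d\mu=\Big(\frac v{x_n}\Big)^p\psi^2\,dx.$$
No constant below depends on $\tau$. By \eqref{poly}, the measure $\mu$ is finite and $v^{-1}\le\lambda^{-\gamma}(1+|x|)^\gamma$. Hence
\begin{equation}\label{moment}
\int\lambda^m\,d\mu\le C\int(1+|x|)^{-n-1}\,dx\le C.
\end{equation}
We also have
\begin{equation}\label{gradpsi}
|\nabla\psi|\le\Big(\beta\,\frac\rho v+s\,\frac\lambda{x_n}\Big)\psi.
\end{equation}
Let $h=\zeta^q$ and
$$I=\int\rho^ph^2\psi^2,\qquad E=\int wv^2|\nabla h|^2\psi^2,\qquad S=\int\lambda\,\zeta^{2q-1}\,d\mu.$$
These quantities are finite, because $v|\nabla h|\le C\zeta^{q-1}\rho$ by \eqref{gradg} and $\rho\le\gamma v/x_n$.

\emph{Step 1.} We test \eqref{sub} with $\chi_j\zeta^{2q-1}\psi^2$. Since $wv^2|\nabla g|\le C\rho^{p-1}v$, the term containing $\nabla\chi_j$ is at most $C\mu(\{\nabla\chi_j\ne0\})$, which tends to $0$. Using $q\le2q-1$, we obtain
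$$E\le2\int wv^2\,h|\nabla h|\,\psi|\nabla\psi|.$$
We insert \eqref{gradpsi}. The first term contributes at most $2\beta\sqrt{EI}$, by the Cauchy--Schwarz inequality. The second one contributes at most $CS$, because $wv^2h|\nabla h|/x_n\le C(v/x_n)^p\zeta^{2q-1}$. Therefore
$$E\le4\beta^2I+CS.$$

\emph{Step 2.} We apply Theorem \ref{poincare} to $\phi=h\psi$. On $Z_\delta$ we have $\rho^px_n^2\le\delta^2wv^2$. By \eqref{gradpsi} and Step 1,
$$I\le3C_1\delta^2(E+\beta^2I)+CS\le15\,C_1\beta^2\delta^2I+CS.$$
By the choice of $\delta$,
\begin{equation}\label{IS}
I\le CS.
\end{equation}

\emph{Step 3.} By Lemma \ref{basic}, $\zeta$ vanishes somewhere on each segment $\{(x',t):\sigma x_n\le t\le x_n\}$. We integrate the derivative of $\zeta^{1+2q/p}$ along the segment and use \eqref{gradg} and H\"older's inequality. This gives
$$\zeta(x)^{2q+p}\le C\,x_n^{p-1}\int_{\sigma x_n}^{x_n}\Big(\zeta^{2q}\frac{\rho^p}{v^p}\Big)(x',t)\,dt.$$
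By \eqref{quot}, on the segment $v$ and $\psi$ are comparable with their values at $x$. Hence
$$\Big(\zeta^{2q+p}\frac{v^p}{x_n^p}\,\psi^2\Big)(x)\le\frac C{x_n}\int_{\sigma x_n}^{x_n}\big(\rho^ph^2\psi^2\big)(x',t)\,dt.$$
Fubini's theorem, \eqref{IS} and H\"older's inequality now yield
$$\int\zeta^{2q+p}\,d\mu\le CI\le CS\le C\Big(\int\zeta^{2q+p}\,d\mu\Big)^{1-\frac1m}\Big(\int\lambda^m\,d\mu\Big)^{\frac1m}.$$
By \eqref{moment} we conclude that $\int\zeta^{2q+p}\,d\mu\le C$.

\emph{Step 4.} Let $\tau\to0$. Since $2\beta=n+p$ and $v\le Cx_n$ in $B_1^+$, we obtain
$$\int_{B_1^+}\zeta^{2q+p}\,x_n^{-n-p}\,dx\le C.$$
This estimate holds also for $\bu_{0,R}$, with the same $k$ and the same $C$. Scaling back,
$$\int_{B_R^+}\zeta^{2q+p}\,x_n^{-n-p}\,dx\le CR^{-p}.$$
Letting $R\to\infty$, we find $\zeta\equiv0$.
\end{proof}

Next we treat the case in which the supremum is attained at a noncritical point.

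\begin{lemma}\label{rigid}
Let $\bu\in\F$. If $g=\kappa^2$ and $\rho>0$ at some point of $\Hs$, then $\bu=x_n\bb$ for some $\bb\in\R^N$.
\end{lemma}

\begin{proof}
Let $K$ be the connected component of $\{\rho>0\}\cap\Hs$ that contains the point. In $K$, equation \eqref{sub} has a smooth positive coefficient. By the strong maximum principle $g$ is constant in $K$, and then $D\bxi=0$ in $K$ by \eqref{sub}. Thus $\rho=\kappa|\nabla v|$ in $K$, and $v$ is a scalar $p$-harmonic function there. Let
$$A=|\nabla v|^{p-2}\Big(I+(p-2)\frac{\nabla v\otimes\nabla v}{|\nabla v|^2}\Big).$$
Both $v$ and its partial derivatives solve $\dv(A\nabla\,\cdot\,)=0$ in $K$. Testing the equation for $v$ with $\phi^2/v$, we get
\begin{equation}\label{ground}
(p-1)\int_K\frac{|\nabla v|^p}{v^2}\,\phi^2\le4\int_K\langle A\nabla\phi,\nabla\phi\rangle
\end{equation}
for all Lipschitz functions $\phi$ with compact support in $K$.

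Let $e\in\R^n$ be a unit vector orthogonal to $e_n$, let $M>0$, and set $z=(\partial_ev-Mv-M)^+$ in $K$. At every point of $\partial K$ either $x_n=0$ or $\rho=0$, so $\partial_ev=0$ on $\partial K$. Hence $z\eta$ has compact support in $K$ whenever $\eta$ is Lipschitz with compact support in $\R^n$. Testing the equation for $\partial_ev-Mv-M$ with $z\eta^2$ gives
$$\int_K\langle A\nabla(z\eta),\nabla(z\eta)\rangle=\int_Kz^2\langle A\nabla\eta,\nabla\eta\rangle.$$
Where $z>0$ we have $|\nabla v|\ge Mv$. So \eqref{ground} implies
$$M^2\int_K|\nabla v|^{p-2}z^2\eta^2\le C\int_K|\nabla v|^{p-2}z^2|\nabla\eta|^2.$$
The function $|\nabla v|^{p-2}z^2\le|\nabla v|^p$ grows at most polynomially, by \eqref{poly}. By approximation we may therefore take $\eta=\exp(-\varepsilon|x|)$. If $C\varepsilon^2<M^2$, we find $z\equiv0$.

Letting $M\to0$, we get $\partial_ev\le0$ in $K$ for every such $e$. Thus all tangential derivatives of $v$ vanish in $K$, and the equation shows that $\partial_nv$ is constant in $K$. So $D\bu$ is a nonzero constant in $K$. By continuity $K$ is relatively closed in $\Hs$. Hence $K=\Hs$ and $\bu$ is linear.
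\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
We may assume that $\bu\not\equiv0$ and that $\kappa^2=\sup g$. Suppose that $\bu$ is not linear. Then $\rho$ is unbounded, as one sees by letting $r\to\infty$ in \eqref{c1a} for the odd extension.

\emph{Step 1.} By Lemma \ref{supremum} there are points $y_j+r_je_n\notin Z_\delta$, with $y_j\in\partial\Hs$, along which $g\to\kappa^2$. Up to a subsequence, $\bu_{y_j,r_j}\to\bU\in\F_1$ in $C^1_{loc}(\overline{\Hs})$. The limit satisfies $|\bU(e_n)|=\kappa$ and $|D\bU(e_n)|\ge\delta$. By Lemma \ref{rigid}, $\bU=x_n\bb$ with $b^1=1$ and $|\bb|=\kappa$. The gradients converge at the origin, so $\partial_nv(y_j)>0$ for large $j$ and
\begin{equation}\label{direction}
\frac{\partial_n\bu(y_j)}{\partial_nv(y_j)}\to\bb.
\end{equation}

\emph{Step 2.} Since $\rho$ is continuous and unbounded, there are $R_j>0$ such that
$$\max\big\{|\rho(y_j+x)-\rho(y_j)|:\ x\in\overline{B^+_{R_j}}\big\}=\tfrac12\,\rho(y_j).$$
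Up to a subsequence, $\bu_{y_j,R_j}\to\bW\in\F_1$ in $C^1_{loc}(\overline{\Hs})$, and
\begin{equation}\label{osc}
\max_{\overline{B_1^+}}\big||D\bW|-|D\bW(0)|\big|=\tfrac12\,|D\bW(0)|.
\end{equation}
As $\bW(e_n)\ne0$, this forces $D\bW(0)\ne0$. So the odd extension of $\bW$ is smooth and has no critical points in $B_1$.

The function $z=\kappa^2W^1-\langle\bb,\bW\rangle$ is nonnegative in $\Hs$, vanishes on $\partial\Hs$, and solves $\dv(|D\bW|^{p-2}\nabla z)=0$. By \eqref{direction}, $\partial_n\bW(0)$ is a multiple of $\bb$, hence $\partial_nz(0)=0$. The classical strong maximum principle and Hopf lemma give $z\equiv0$ in $B_1^+$. Therefore $|\bW|=\kappa W^1$ in $B_1^+$, and $\bW$ is linear by Lemma \ref{rigid}. This contradicts \eqref{osc}.
\end{proof}

\section{Nonvanishing of the normal derivative}\label{normal}

The sign of the source enters through the following lemma.

\begin{lemma}\label{deadcore}
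For all $L,\tau>0$ there is $\varepsilon_0=\varepsilon_0(n,p,L,\tau)>0$ with the following property. Let $G\subset\R^n$ be open. Let $\bu\in C^1(\overline G\cap B_1)$ solve \eqref{sys} in $G\cap B_1$ with $\bff$ bounded, and assume that $|D\bu|\le L$ and that $\bu=0$ on $\partial G\cap B_1$. If a unit vector $\ba$ satisfies
$$\langle\bff,\ba\rangle\le-\tau\quad\text{and}\quad\langle\bu,\ba\rangle\le\varepsilon_0\qquad\text{in }G\cap B_1,$$
then $\langle\bu,\ba\rangle\le0$ in $G\cap B_{1/2}$.
\end{lemma}

\begin{proof}
Let $z=\langle\bu,\ba\rangle^+$ and $\mathcal E=w|\nabla z|^2$, both extended by zero to $B_1$. Set $Y(r)=\int_{B_r}(\mathcal E+z)$. We test \eqref{sys} with $\eta z\ba$, where $\eta$ is a cut-off function. For $1/2\le r<R\le1$ we get
\begin{equation}\label{Y}
Y(r)\le\frac C{R-r}\int_{B_R}z\,w|\nabla z|.
\end{equation}
In particular $Y(3/4)\le C\varepsilon_0$, since $|\nabla z|\le\rho\le L$.

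If $p\ge2$, then $w|\nabla z|\le L^{(p-2)/2}\mathcal E^{1/2}$. If $p<2$, then $w|\nabla z|\le\mathcal E^{1/p'}$. So in both cases $w|\nabla z|\le C\mathcal E^\vartheta$ with $\vartheta\in(0,1)$, and by Young's inequality
$$\int_{B_R}z\,w|\nabla z|\le C\Big(\sup_{B_R}z\Big)^\vartheta\,Y(R).$$
Moreover $z$ is $L$-Lipschitz. If $\varepsilon_0\le L$, this gives $\sup_{B_R}z^{n+1}\le C\int_{B_R}z$. Hence \eqref{Y} implies, for $Y_i=Y(1/2+2^{-i-2})$,
$$Y_{i+1}\le C\,2^i\,Y_i^{1+\frac\vartheta{n+1}}.$$
If $\varepsilon_0$ is small, it follows that $Y_i\to0$. Thus $z=0$ in $B_{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hopf}]
We may assume that $x_0=0$, $\nu(0)=-e_n$, and that $\ell=1$ in (i). We extend $\bu$ by zero outside $\Omega$, obtaining a Lipschitz map in some ball $B_{r_0}$. Let $L=\|D\bu\|_\infty$. In this proof constants may depend on $\bu$ and $\bff$.

\emph{Step 1.} We show that in case (i) condition \eqref{cone} holds near $0$. Fix $r\le r_0$ such that $f^1\ge f^1(0)/2$ in $\Omega\cap B_r$. The map $\bu(rx)/r$ solves the system with source $r\bff(rx)$. Let $\bom$ be a unit vector and let $0<t<1/2$ satisfy $t\|\bff\|_\infty\le f^1(0)/4$. For $\ba=(t\bom-\be^1)/|t\bom-\be^1|$ and $x\in B_1\cap r^{-1}\Omega$ we have
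$$\langle r\bff(rx),\ba\rangle\le-\frac{rf^1(0)}6,\qquad\Big\langle\frac{\bu(rx)}r,\ba\Big\rangle\le2tL,$$
where we used $v\ge0$. For $t$ small, independently of $\bom$, Lemma \ref{deadcore} gives $t\langle\bu,\bom\rangle\le v$ in $B_{r/2}$. So $|\bu|\le v/t$ there.

After reducing $r_0$, in both cases we have $|\bu|\le\kappa v$ in $B_{r_0}$. This implies $|D\bu(0)|=|\partial_n\bu(0)|\le\kappa\,\partial_nv(0)$. It is therefore enough to prove that $D\bu(0)\ne0$. We suppose the contrary, so that
\begin{equation}\label{decay}
M(r):=\Big(\fint_{B_r}|\bu|^p\Big)^{1/p}\le Cr^{1+\alpha}\qquad\text{for }0<r\le r_0.
\end{equation}

\emph{Step 2.} We record a compactness statement. Given $r_j\to0$ and $t_j>0$, the maps $\bu_j(x)=\bu(r_jx)/t_j$ solve the system in $\Omega_j=r_j^{-1}\Omega$ with source $\bff_j(x)=r_j^pt_j^{1-p}\bff(r_jx)$. Assume that there is $\bff_0\in\R^N$ such that, for every $R$, the sequence $\bu_j$ is eventually bounded in $L^p(B_R)$ and
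\begin{equation}\label{small}
|\bff_j-\bff_0|\le o(1)\,(1+|\bu_j|+|D\bu_j|)^{p-1}\quad\text{in }\Omega_j\cap B_R.
\end{equation}
Testing with $\eta^p\bu_j$, where $\eta$ is a cut-off function, shows that $\bu_j$ is bounded in $W^{1,p}_{loc}(\R^n)$. A subsequence converges weakly in this space, and strongly in $L^p_{loc}(\R^n)$, to a map $\bU$. This map satisfies $|\bU|\le\kappa U^1$ and vanishes in $\{x_n<0\}$. Testing with $\eta(\bu_j-\bU)$, where $0\le\eta\in C^\infty_c(\Hs)$, gives
$$\int\eta\,\big(|D\bu_j|^{p-2}D\bu_j-|D\bU|^{p-2}D\bU\big):(D\bu_j-D\bU)\to0.$$
Hence $D\bu_j\to D\bU$ in $L^p_{loc}(\Hs)$, and $-\boldsymbol\Delta_p\bU=\bff_0$ in $\Hs$.

\emph{Step 3.} We claim that
\begin{equation}\label{lower}
\limsup_{r\to0}\,r^{-b}M(r)=\infty,
\end{equation}
with $b=p'$ in case (i), and with some $b\ge p'$ in case (ii).

In case (ii), Lemma \ref{harnack} and the connectedness of $\Omega$ give $v>0$ in $\Omega$. Let $h_i=(15/16)^ih_0$, with $h_0$ so small that $B_{h_i/4}(h_ie_n)\subset\Omega$ for all $i\ge0$. Consecutive balls $B^i=B_{h_i/16}(h_ie_n)$ overlap in a fixed proportion of their volume. Thus Lemma \ref{harnack} gives $\inf_{B^{i+1}}v\ge c\inf_{B^i}v$ with $c>0$. So $M(2h_i)$ is bounded below by a fixed power of $h_i$, and \eqref{lower} follows.

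In case (i), suppose that $M(r)\le Cr^{p'}$ for all small $r$. We apply Step 2 with $t_j=r_j^{p'}$ and $\bff_0=\bff(0)$. Here \eqref{small} follows from the continuity of $\bff$ at $0$. The limit satisfies $(\fint_{B_R}|\bU|^p)^{1/p}\le CR^{p'}$ for all $R>0$. Its odd extension solves the system with source $\operatorname{sign}(x_n)\bff_0$. By \eqref{lip}, $\bU\in C^1(\overline{\Hs})$ and
\begin{equation}\label{Ugrowth}
|\bU(x)|+|x|\,|D\bU(x)|\le C|x|^{p'}.
\end{equation}

Let $\bom$ be a unit vector orthogonal to $\bff_0$. Let $t\in[0,\kappa]$ be the least nonnegative number such that $\langle\bU,\bom\rangle\le tU^1$ in $\Hs$. Suppose that $t>0$, and take $t'\in(t/2,t)$. Then
$$\langle\bff_0,\bom-t'\be^1\rangle\le-\tfrac t2f_0^1<0,\qquad\langle\bU,\bom-t'\be^1\rangle\le(t-t')U^1.$$
The first inequality also bounds $|\bom-t'\be^1|$ away from zero. The maps $R^{-p'}\bU(Rx)$ have source $\bff_0$ and, by \eqref{Ugrowth}, are bounded in $C^1(\overline{B_1^+})$ uniformly in $R$. If $t'$ is close enough to $t$, Lemma \ref{deadcore} applies to all of them, with $\ba=(\bom-t'\be^1)/|\bom-t'\be^1|$. We obtain $\langle\bU,\bom\rangle\le t'U^1$ in $\Hs$, against the choice of $t$.

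Hence $t=0$ for every such $\bom$. This means that $\bU=\phi\,\bff_0/|\bff_0|$ for a scalar function $\phi$. We have $\phi\ge0$ and $-\Delta_p\phi=|\bff_0|>0$ in $\Hs$, while $\phi(0)=0$ and $\nabla\phi(0)=0$ by \eqref{Ugrowth}. This contradicts the scalar Hopf lemma \cite{Vaz}, and \eqref{lower} is proved.

\emph{Step 4.} Fix $a$ with $1<a<\min\{1+\alpha,p'\}$ and let $\Psi(t)=\max\{t^a,t^b\}$. Note that $\Psi(ts)\le\Psi(t)\Psi(s)$. Choose $s_j\to0$ with $s_j^{-b}M(s_j)\to\infty$. By \eqref{decay}, the function $r\mapsto M(r)/\Psi(r/s_j)$ attains its maximum over $(0,r_0]$ at some $r_j$. Then
\begin{equation}\label{peak}
M(tr_j)\le\Psi(t)M(r_j)\quad\text{for }0<t\le r_0/r_j,\qquad\frac{M(r_j)}{r_j^b}\ge\frac{M(s_j)}{s_j^b}\to\infty.
\end{equation}
In particular $r_j\to0$. We apply Step 2 with $t_j=M(r_j)$ and $\bff_0=0$. Condition \eqref{small} holds because
$$|\bff_j|\le C\Big(\frac{r_j^{p'}}{M(r_j)}\Big)^{p-1}\ \text{ in case (i)},\qquad|\bff_j|\le\Lambda r_j\big(r_j|\bu_j|+|D\bu_j|\big)^{p-1}\ \text{ in case (ii)}.$$
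By Theorem \ref{liouville}, the limit is $\bU=x_n^+\bb$. Since $\fint_{B_1}|\bU|^p=1$, we have $(\fint_{B_t}|\bU|^p)^{1/p}=t$ for all $t>0$. By \eqref{peak}, this quantity is at most $t^a$ for $t<1$. As $a>1$, we have reached a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dirichlet}]
Using the Newtonian potential, we write $\bff=\operatorname{\bf div}\boldsymbol F$ with $\boldsymbol F$ H\"older continuous on $\overline\Omega$. For such data and for domains of class $C^{1,\alpha}$, the solution of the homogeneous Dirichlet problem has a H\"older continuous gradient on $\overline\Omega$, see \cite{BCDS}. Testing the $\ell$-th equation with the negative part of $u^\ell$ gives $\int_{\{u^\ell<0\}}w|\nabla u^\ell|^2\le0$. Hence $u^\ell\ge0$, and Theorem \ref{hopf}(i) applies at every boundary point.
\end{proof}

\section{Failure of the lemma for general positive sources}\label{examples}

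We first find a weight $|D\bu|^{p-2}$ that admits a positive supersolution with vanishing gradient at the origin. Then we produce this weight from many perturbations of the supersolution, each of which is still a supersolution. The perturbations are provided by the next lemma.

\begin{lemma}\label{bump}
For every $K>0$ and $\varepsilon\in(0,1/2)$ there is a function $0\le\phi\in C_c^\infty(B_\varepsilon)$, where $B_\varepsilon\subset\R^2$, such that
$$\|\nabla\phi\|_{L^2}=1,\qquad\|\phi\|_{L^2}\le\varepsilon,\qquad\Delta\phi+K(|\nabla\phi|+\phi)\le\varepsilon.$$
\end{lemma}

\begin{proof}
Fix $0\le\eta\in C_c^\infty(B_\varepsilon)$ with $\eta=1$ near $0$. For $\tau\in(0,1/4)$ let $s=|z|^2+\tau$, $L=-\log s>1/2$ and $\phi_\tau=\eta\sqrt L$. We compute
$$\Delta\sqrt L=-\frac{2\tau L+|z|^2}{s^2L^{3/2}}\le-\frac1{sL^{3/2}},\qquad|\nabla\sqrt L|\le\frac1{\sqrt{sL}}.$$
Thus $\Delta\phi_\tau+K(|\nabla\phi_\tau|+\phi_\tau)$ is negative where $s$ is small, and it is bounded above on $B_\varepsilon$ uniformly in $\tau$. As $\tau\to0$, the norm $\|\phi_\tau\|_{L^2}$ stays bounded, while $\|\nabla\phi_\tau\|_{L^2}\to\infty$ by Fatou's lemma. We take $\phi=\phi_\tau/\|\nabla\phi_\tau\|_{L^2}$ with $\tau$ small.
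\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
It suffices to treat $n=2$, since we can add variables on which $\bu$ does not depend. In this proof
$$\gamma=\frac{p+m}{p-1}>1,\qquad x=e^t(\cos\theta,\sin\theta),\qquad Q=(\R/\mathbb Z)\times[0,\pi].$$
We look for $\bu=e^{\gamma t}\,\bU(t,\theta)$ with $\bU\in C^\infty(Q;\R^N)$. For a scalar or vector function $U$ on $Q$, set
$$P[U]=|U_t+\gamma U|^2+|U_\theta|^2.$$
Then $|D\bu|^2=e^{2(\gamma-1)t}P[\bU]$. Suppose that $P=P[\bU]$ is positive. Since $\gamma+(\gamma-1)(p-2)=m+2$, the map $\bu$ solves \eqref{sys} with
\begin{equation}\label{source}
f^\ell=e^{mt}\,P^{\frac{p-2}2}\,\mathcal L_PU^\ell,
\end{equation}
where $\mathcal L_P$ is the linear operator
$$\mathcal L_PU=-U_{tt}-U_{\theta\theta}-(\gamma+m+2)U_t-\gamma(m+2)U-\frac{p-2}{2P}\big(P_t(U_t+\gamma U)+P_\theta U_\theta\big).$$

\emph{Step 1.} We construct functions $V\in C^\infty([0,\pi])$ and $a\in C_c^\infty(0,\pi)$ of the variable $\theta$ with the following properties: $a\ge0$, $V>0$ in $(0,\pi)$, $V=0\ne V'$ at the endpoints, and
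\begin{equation}\label{profile}
\mathcal L_{P_0}V>0\ \text{ on }[0,\pi],\qquad\text{where }P_0=P[V]+a^2.
\end{equation}
For functions $V>0$ and $\chi$ of $\theta$, let $P=P[V]e^\chi$ and $\omega=(V')^2/P[V]\in[0,1]$. Then
\begin{equation}\label{ode}
\mathcal L_PV=-\big(1+(p-2)\omega\big)V''-\big(\gamma(m+2)+(p-2)\gamma^2\omega\big)V-\tfrac{p-2}2\,\chi'V'.
\end{equation}
Let $c_1=\min\{1,p-1\}$ and $c_2=\gamma(m+2)+|p-2|\gamma^2$. Where $V''\le0$, it follows that
\begin{equation}\label{ode2}
\mathcal L_PV\ge c_1|V''|-c_2V-\tfrac{p-2}2\,\chi'V'.
\end{equation}
All functions in this step are symmetric about $\pi/2$, so we describe them only on $(0,\pi/2]$.

Choose $V_0\in C^\infty(0,\pi)$ with $V_0=\sqrt\theta$ near $0$, with $V_0'>0$ in $(0,\pi/2)$, and with $-c_1V_0''>2c_2V_0$ at $\pi/2$. Fix $0<\theta_0<\theta_1<\pi/2$ such that $V_0=\sqrt\theta$ on $(0,\theta_0]$ and
$$-c_1V_0''>2c_2V_0\quad\text{on }(0,\theta_0]\cup[\theta_1,\pi/2].$$
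For every $T>0$ there is $0\le\chi\in C_c^\infty(0,\pi)$, constant near $\pi/2$, such that
$$(p-2)\chi'\le\begin{cases}c_1/(2\theta)&\text{on }(0,\theta_0],\\-T&\text{on }[\theta_0,\theta_1],\\0&\text{on }[\theta_1,\pi/2].\end{cases}$$
This is where we use $p\neq2$. If $p<2$, we take $\chi$ nondecreasing and steep on $[\theta_0,\theta_1]$. If $p>2$, we first let $\chi$ rise to a large value in $(0,\theta_0/2)$, which is possible because $1/\theta$ is not integrable, and then we let it decrease.

With $P=P[V_0]e^\chi$ and $T$ large, we have $\mathcal L_PV_0>0$ on $(0,\pi/2]$. On $[\theta_0,\theta_1]$ this follows from \eqref{ode}. On the other two intervals it follows from \eqref{ode2}, using that $V_0'=2\theta|V_0''|$ on $(0,\theta_0]$.

It remains to remove the singularity at $0$. Choose $\theta_2\in(0,\theta_0]$ with $\chi=0$ on $[0,\theta_2]$. Let $\eta$ be a cut-off function supported in $[0,\theta_2)$ and equal to $1$ on $[0,\theta_2/2]$. Set
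$$V=(1-\eta)V_0+\eta\,\big(\sqrt{\theta+\tau}-\sqrt\tau\big),\qquad P=P[V]e^\chi.$$
For small $\tau>0$, the inequality $\mathcal L_PV>0$ persists on $[\theta_2/2,\pi/2]$ by continuity. It holds on $[0,\theta_2/2]$ by \eqref{ode2}, because there $c_1|V''(\theta)|>2c_2V_0(\theta+\tau)>c_2V(\theta)$.

Finally, $b=P[V](e^\chi-1)$ is nonnegative and belongs to $C_c^\infty(0,\pi)$. Take $0\le\tilde\eta\in C_c^\infty(0,\pi)$ equal to $1$ on the support of $b$, and let $a=\tilde\eta\sqrt{b+\tau'}$. Then $P[V]+a^2=P+\tau'\tilde\eta^2$, so \eqref{profile} holds for small $\tau'>0$.

\emph{Step 2.} By \eqref{profile}, there are $c_0,\varepsilon_1,K>0$ with the following property. If $\|P-P_0\|_{C^1(Q)}<\varepsilon_1$, then $P>0$ and
\begin{equation}\label{stable}
\mathcal L_PV\ge2c_0,\qquad\mathcal L_P\varphi\ge-\Delta\varphi-K(|\nabla\varphi|+\varphi)\quad\text{for all smooth }\varphi\ge0.
\end{equation}
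Here $\nabla$ and $\Delta$ refer to the variables $(t,\theta)$. Let $\phi$ be given by Lemma \ref{bump}, with this $K$ and with $\varepsilon$ smaller than the distance from the support of $a$ to $\{0,\pi\}$. We regard $V$ and $a$ as functions on $Q$, and for $y\in Q$ we set
$$U_y=V+\sqrt\pi\,a(y)\,\phi(\cdot-y).$$
Each $U_y$ is smooth, is positive in the interior of $Q$, and vanishes on $\partial Q$. Since $|Q|=\pi$,
$$\fint_QP[U_y]\,dy=P[V]+a^2*P[\phi]+\frac2{\sqrt\pi}\Big(\gamma V\,a*(\phi_t+\gamma\phi)+V'\,a*\phi_\theta\Big).$$
As $\varepsilon\to0$, the last term tends to $0$ in $C^1(Q)$, because the derivatives in the convolutions can be moved onto $a$ and $\|\phi\|_{L^1}\to0$. The function $P[\phi]$ is nonnegative, is supported in $B_\varepsilon$, and has integral $1+\gamma^2\|\phi\|_{L^2}^2\to1$. Hence $a^2*P[\phi]\to a^2$ in $C^1(Q)$. We fix $\varepsilon$ so small that
$$\Big\|\fint_QP[U_y]\,dy-P_0\Big\|_{C^1(Q)}<\varepsilon_1,\qquad\sqrt\pi\,\|a\|_\infty\,\varepsilon\le c_0.$$

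\emph{Step 3.} The map $y\mapsto P[U_y]$ is continuous from $Q$ into $C^1(Q)$. Approximating its average by Riemann sums on a uniform grid, we find points $y_1,\dots,y_N$ such that
$$\bU=N^{-1/2}(U_{y_1},\dots,U_{y_N})$$
satisfies $\|P[\bU]-P_0\|_{C^1(Q)}<\varepsilon_1$. Let $P=P[\bU]$. By \eqref{stable} and Lemma \ref{bump},
$$\mathcal L_PU_{y_\ell}\ge2c_0-\sqrt\pi\,\|a\|_\infty\,\varepsilon\ge c_0\qquad\text{for every }\ell.$$
By \eqref{source}, each $f^\ell$ is $r^m$ times a smooth positive function on the compact set $Q$. This gives the stated bounds and the regularity of $\bff$. Each $u^\ell$ is positive in the half-plane and vanishes on its boundary. Finally, $|D^k\bu|\le Cr^{\gamma-k}$ for $k=0,1,2$. Hence $\bu\in C^{1,\alpha}_{loc}(\overline{\R^2_+})$ for $0<\alpha<\min\{1,\gamma-1\}$, and $D\bu(0)=0$.
\end{proof}

\end{document}
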